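\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\wt{\widetilde}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Fermi arcs without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spectral flow protects the Fermi arcs of a Weyl semimetal against decaying perturbations which are translation invariant along the surface. We determine what remains when the invariance is dropped. In tight-binding models, the surface density of states at the Fermi level stays positive under every perturbation of size $O(z^{-\alpha})$ at depth $z$ if and only if $\alpha\geq1$ and the total displacement $K$ of the arcs is non-zero. In that case we prove the optimal lower bound $|K|/4\pi^2v$, where $v$ is the maximal velocity perpendicular to $K$. For the continuum Weyl Hamiltonian, whose arc is infinitely long, the surface states survive every bounded potential.
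\end{abstract}

\section*{Introduction}

The surface of a Weyl semimetal carries zero-energy states whose momenta form \emph{Fermi arcs} between the projected Weyl points. Thiang \cite{Thiang} explained their stability by spectral flow. His Theorem 1 says that the spectral flows of the half-space Weyl Hamiltonian, along loops of surface momenta, are unchanged by a smooth potential $V(z)$ which vanishes at infinite depth. The tight-binding version is in \S4 of the same paper. In both settings, $V$ must commute with translations along the surface, and random potentials and complicated boundaries are left there for future work.

For a general $V(x,y,z)$ there is no conserved momentum. Nor is there a spectral gap to be filled, since $0$ belongs to the bulk spectrum. The arcs can still be recognised by counting states. A layer of the bulk crystal holds $O(\epsilon^3)$ states per unit area with energies in $[-\epsilon,\epsilon]$, whereas a Fermi arc puts a number of order $\epsilon$ into the first few layers. We ask whether this excess survives, at a depth which is \emph{independent of $\epsilon$}.

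For the Weyl Hamiltonian with a constant boundary condition, it always does. The potential need not be invariant, smooth or decaying (Theorem \ref{thm:Weyl}). This is a high-momentum effect, due to the infinite length of the arc.

Our main result, Theorem \ref{thm:main}, treats the finite arcs of tight-binding models, with any number of bands and Weyl points. Let $K\in\RR^2$ be the sum of the displacement vectors of the oriented arcs. If $K\neq0$, the surface states survive \emph{every} perturbation of size $O(1/z)$, however strong and irregular, and their density obeys a sharp lower bound proportional to $|K|$. No ergodicity or disorder average is involved. Neither hypothesis can be dropped, for any semimetal. If $K=0$, as happens under time-reversal symmetry, a quasi-periodic modification of finitely many layers removes the arcs. If decay like $z^{-\alpha}$ with $\alpha<1$ is allowed, the lower bound fails whatever $K$ is. In particular, vanishing at infinity, which suffices in \cite{Thiang}, no longer does.

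The homological description of Fermi arcs is due to Mathai--Thiang \cite{MT}, and was developed in \cite{Thiang} and by Gomi \cite{Gomi}. General boundary conditions for continuum insulators are studied in \cite{KS,Bal}. For disordered systems, the closest work is that of Schulz-Baldes--Stoiber \cite{SBS}. They prove delocalisation of the surface states of insulators with weak Chern numbers, and compute the signed density of flat surface bands in semimetals with \emph{chiral symmetry}. For two-dimensional Hall insulators, see also \cite{BW}. Without a gap, there are identities for the total boundary \emph{current}: see Cornean--Moscolari--Teufel \cite{CMT} in two dimensions, and Stoiber's thesis \cite{Stoiber} for the operator-algebraic approach to semimetals. A current summed over all depths does not locate the states which carry it, and that is the difficulty addressed here.

In the physics literature, Fermi arcs are regarded as robust against surface disorder \cite{PW}, while numerical work indicates that bulk disorder dissolves them \cite{SJR,Wilson}. The arcs of Dirac semimetals, where opposite chiralities share a momentum, are known to be fragile \cite{KRL}. To our knowledge, none of the three parts of Theorem \ref{thm:main} has been proved before.

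The lower bound is proved in \S\ref{sec:lower}. On a large cylinder, spectral flow produces many flux-orthonormal channels, in the sense of Landauer and B\"uttiker \cite{Buttiker}. We show that only a small fraction of them can cross a given section far below the surface. The two converses are in \S\ref{sec:K0} and \S\ref{sec:slow}. Throughout, the surface is parallel to a lattice plane, and we do not treat the momentum-dependent continuum boundary conditions allowed in \cite{Thiang}.

\section{The Weyl Hamiltonian with an arbitrary potential}\label{sec:Weyl}

Let $\wt H^{\rm Weyl}(\gamma)$ be the self-adjoint operator $-i\nabla\cdot\boldsymbol\sigma$ on the half-space $z>0$, with the boundary condition $\psi\propto(1,e^{i\gamma})$ for a constant $\gamma$. We recall its spectrum from \S1 of \cite{Thiang}. The fibre at surface momentum $p=me^{i\theta}$ has essential spectrum $\{|E|\geq m\}$. Inside the gap, it has the single eigenvalue $m\cos(\theta-\gamma)$ if $\sin(\theta-\gamma)>0$, with eigenfunction $e^{-zm\sin(\theta-\gamma)}(1,e^{i\gamma})$, and no eigenvalue otherwise.

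\begin{theorem}\label{thm:Weyl}
Let $V(x,y,z)$ be any bounded measurable Hermitian $2\times2$ potential. For every neighbourhood $\Omega$ of a boundary point, and every non-empty open interval $I$, the operator $1_\Omega\,1_I(\wt H^{\rm Weyl}(\gamma)+V)$ is not compact. In particular, every layer $0<z<L$ holds infinitely many states per unit area with energies in $I$.
\end{theorem}

This is a surface effect: for $\Omega$ relatively compact in the open half-space, the operator is compact by ellipticity.

\begin{proof}
After a Euclidean motion, $\gamma=0$ and the boundary point is the origin. Write $H_0=\wt H^{\rm Weyl}(0)=-i\sigma_x\partial_x+T$, where $T$ acts on the $(y,z)$ half-plane and anticommutes with $\sigma_x$. By the above, $\ker T$ is the Bergman space of square-integrable holomorphic functions of $y+iz$, times the spinor $(1,1)$. Its projection $\Pi$ commutes with $H_0$, and $H_0\Pi=-i\partial_x\Pi$. On the complement, $\|\partial_y\psi\|\leq\|T\psi\|$, hence $\|\partial_z\psi\|\leq2\|T\psi\|$. Since $\|H_0\psi\|^2=\|\partial_x\psi\|^2+\|T\psi\|^2$, Rellich's theorem shows that $(H_0+i)^{-1}(1-\Pi)1_B$ is compact for bounded sets $B$.

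Let $f_j\in\ker T$ be normalised Bergman kernels concentrating at the origin. Let $U(x)$ be the unitary propagator on $\ker T$ defined by
\[
iU'(x)=\Pi V(x,\cdot)\Pi\,U(x),\qquad U(0)=1 .
\]
If $\varphi$ is continuous with compact support in the closed half-plane, then $[\Pi,\varphi]$ is compact. (This is classical on the disc \cite{Coburn}, and is transported by a conformal map.) So $\Pi\varphi\Pi$ commutes with each $\Pi V(x,\cdot)\Pi$ modulo compacts. As $f_j\to0$ weakly, Duhamel's formula and dominated convergence give $[U(x),\Pi\varphi\Pi]f_j\to0$. Therefore $U(x)f_j$ also concentrates at the origin, for every $x$.

For $\theta\in C_c^\infty(\RR)$, put
\[
\psi_j[\theta]=\theta(x)U(x)f_j,\qquad \xi_j[\theta]=(H_0+i)^{-1}(1-\Pi)V\psi_j[\theta].
\]
The $\psi_j[\theta]$ concentrate on a boundary segment, so $\xi_j[\theta]\to0$ in norm. Moreover
\[
(H_0+V)(\psi_j[\theta]-\xi_j[\theta])=\psi_j[-i\theta']-(V-i)\xi_j[\theta].
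\]
Applying this to the translates $\theta_t=\theta(\cdot-t)$, and using Duhamel's formula again, we get
\[
e^{-it(H_0+V)}\psi_j[\theta]-\psi_j[\theta_t]\longrightarrow0 .
\]
So these wave packets travel along the boundary without scattering. Their spectral measures converge weakly to $|\hat\theta(E)|^2dE$, which gives positive mass to $I$ when $\theta\neq0$. If the support of $\theta$ is small enough, $\psi_j[\theta]$ is a weakly null sequence concentrating in $\Omega$, and $1_I(H_0+V)\psi_j[\theta]\not\to0$.
\end{proof}

\section{Fermi arcs of finite length: tight-binding models}\label{sec:setting}

\subsection{Weyl semimetals and the displacement of their arcs}

Let $(H\psi)(n)=\sum_mH_m\psi(n+m)$ be a self-adjoint operator of finite range on $\ell^2(\ZZ^3;\CC^N)$, with symbol $H(k)=\sum_mH_me^{ik\cdot m}$. We write $n=(x,y,z)$ and $k=(p,k_z)\in\TT^2\times\TT$, where $\TT=\RR/2\pi\ZZ$.

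\begin{definition}
$H$ is a \emph{Weyl semimetal} if $W=\{k:\det H(k)=0\}$ is finite and non-empty, and at each $k_j\in W$ the following holds. The kernel of $H(k_j)$ is two-dimensional, and the compression $h_j(q)$ of $q\cdot\nabla H(k_j)$ to this kernel is invertible for all $q\in\RR^3\setminus\{0\}$.
\end{definition}

The cones may be anisotropic and tilted, and several Weyl points may have the same projection to $\TT^2$. Taking a Schur complement gives
\begin{equation}\label{eq:elliptic}
\|H(k)^{-1}\|\leq C/\dist(k,W).
\end{equation}
The signature of $h_j(q)$ is constant for $q\neq0$ and odd in $q$, so $h_j(q)$ is indefinite. By separation from the cone of semidefinite forms, there is a basis of the kernel (not necessarily orthonormal) in which all the forms $h_j(q)$ are traceless. In this basis,
\begin{equation}\label{eq:normal}
h_j(q)=(M_jq)\cdot\boldsymbol\sigma,\qquad M_j\in{\rm GL}(3,\RR).
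\end{equation}
The chiralities ${\rm sgn}\det M_j$ sum to zero, so $|W|\geq2$.

Let $\wt H$ be the compression of $H$ to $z\geq0$. Its fibres $\wt H(p)$ are Fredholm away from the set $\wt W\subset\TT^2$ of projected Weyl points. Spectral flow along loops defines a class in $H^1(\TT^2\setminus\wt W;\ZZ)$, and its Poincar\'e dual $[l]\in H_1(\TT^2,\wt W)$ is the class of the Fermi arcs \cite{Thiang,Gomi}. We define their \emph{total displacement} to be
\[
K=\int_l dp\in\RR^2 .
\]
Up to a universal factor, it is the tangential part of the bulk Hall vector. For primitive $u\in\ZZ^2$, let $s(u)$ be the spectral flow along the loop $[0,2\pi]\ni t\mapsto p+tu$, averaged over $p\in\TT^2$. Counting intersections with $l$ gives, with a suitable orientation convention,
\begin{equation}\label{eq:meanflow}
s(u)=\frac{u\times K}{2\pi}.
\end{equation}
Time-reversal symmetry implies $s(u)=s(-u)$, and hence $K=0$.

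\subsection{Perturbations and the surface density of states}

Put $\jz=1+z$. For $\alpha>0$, let $\cV_\alpha$ be the Fr\'echet space of self-adjoint operators $V$ on the half-space satisfying
\begin{equation}\label{eq:class}
\|V(n,n')\|\leq C_j\,\jz^{-\alpha}(1+|n-n'|)^{-j}\qquad\text{for every }j .
\end{equation}
It contains all potentials of size $O(z^{-\alpha})$, and all bounded finite-range changes of the boundary condition. Boundaries of bounded roughness are included too, since unwanted sites can be decoupled and placed at energy $1$.

Let $\chi_L$ be the projection onto the layers $0\leq z<L$. For a square $Q\subset\ZZ^2$ and a bounded Borel function $g\geq0$, put
\[
\nu_{L,Q}(g)=|Q|^{-1}\Tr\big(1_Q\,\chi_L\,g(\wt H+V)\big).
\]
Let $\nu^-_L(g)$ and $\nu_L^+(g)$ be the lower and upper limits as $|Q|\to\infty$, over squares in \emph{all} positions. We write $\nu^\pm_L(I)$ when $g=1_I$.

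\begin{definition}
The Fermi arcs \emph{survive} $V$ if, for some finite $L$,
\[
\liminf_{\epsilon\to0}\frac{\nu_L^-([-\epsilon,\epsilon])}{2\epsilon}>0 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $H$ be a Weyl semimetal. Its Fermi arcs survive every $V\in\cV_\alpha$ if and only if $K\neq0$ and $\alpha\geq1$. More precisely:
\begin{itemize}
\item[(a)] Let $K\neq0$ and $V\in\cV_1$. Put $v=\|[\wt H+V,u\cdot(x,y)]\|$, where $u$ is a unit vector perpendicular to $K$. For every $\delta>0$ there are $L$ and $\epsilon_0>0$ such that
\[
\nu_L^-(I)\geq(1-\delta)\,\frac{|K|}{4\pi^2v}\,|I|
\]
for all $\epsilon<\epsilon_0$ and all intervals $I\subset[-\epsilon,\epsilon]$ of length $|I|\geq\epsilon^{4/3}$.
\item[(b)] If $K=0$, there is a quasi-periodic $V$ of finite range, supported in finitely many layers, such that $\nu_L^+([-\epsilon,\epsilon])=O(\epsilon^2)$ for every $L$.
\item[(c)] If $\alpha<1$, there are $V\in\cV_\alpha$ and a sequence $\epsilon_j\to0$ such that $\nu_L^+([-\epsilon_j,\epsilon_j])=o(\epsilon_j)$ for every $L$.
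\end{itemize}
\end{theorem}

The interval in (a) need not contain $0$. Thus small shifts of the chemical potential are allowed, and the bound cannot be accounted for by a flat band at zero energy. In (c), we claim the loss of surface states only along a sequence of energy scales.

\begin{example}[The constant in (a) is optimal]
For $0<k_0<\pi$, take
\[
H(k)=\sin k_x\,\sigma_x+\sin k_z\,\sigma_y+(m(p)-\cos k_z)\,\sigma_z,
\]
where $m(p)=2+\cos k_0-\cos k_x-\cos k_y$. Outside its essential spectrum, $\wt H(p)$ has only the eigenvalue $\pm\sin k_x$, with a fixed sign, and this is present exactly when $|m(p)|<1$ (see \S2 of \cite{Gomi}). The arc is $\{0\}\times[-k_0,k_0]$, so $|K|=2k_0$ and $v=1$. The essential spectrum meets $[-\epsilon,\epsilon]$ only for $p$ in a set of area $O(\epsilon^2)$. Hence, for $V=0$,
\[
\lim_{L\to\infty}\lim_{\epsilon\to0}\frac{\nu^\pm_L([-\epsilon,\epsilon])}{2\epsilon}=\frac{2k_0}{4\pi^2}.
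\]
\end{example}

We will use the following unique continuation estimate, proved in Appendix \ref{sec:Carleman}.

\begin{lemma}\label{lem:Carleman}
For $V\in\cV_1$ there are $\beta\geq2$, $L_0$ and $C$, depending only on $H$ and the constants in Eq.\ \eqref{eq:class}, such that for all square-summable $\psi$,
\[
\|\jz^{-\beta}\psi\|\leq C\|\chi_{L_0}\psi\|+C\|\jz^{1-\beta}(\wt H+V)\psi\| .
\]
If $V$ is $R$-periodic in $y$, the same estimate holds on the cylinder $y\in\ZZ/R\ZZ$.
\end{lemma}

\section{Survival of Fermi arcs via spectral flow}\label{sec:lower}

This section proves Theorem \ref{thm:main}(a). For $u\neq0$, the velocity $v_u=\|[\wt H+V,u\cdot(x,y)]\|$ is at least $\sup_k\|u\cdot\nabla_pH(k)\|>0$. The ratio $|u\times K|/v_u$ is continuous and homogeneous of degree zero. By Eq.\ \eqref{eq:meanflow}, it therefore suffices to obtain the density $(1-\delta)s(u)/2\pi v_u$ for primitive $u\in\ZZ^2$ with $s(u)>0$. A change of lattice basis makes $u=(1,0)$. It does not affect $\nu_L^-$, since large squares in one basis can be almost tiled by large squares in the other. We now write $s$ and $v$ for $s(u)$ and $v_u$.

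Fix $g_0\in C_c^\infty(0,1)$ with $0\leq g_0\leq1+\delta$ and $\int g_0=1$. For an interval $I$ as in the theorem, with endpoints $E_0$ and $E_0+\eta$, put $g(E)=\eta^{-1}g_0((E-E_0)/\eta)$. Then
\begin{equation}\label{eq:gI}
\nu_L^-(I)\geq(1+\delta)^{-1}|I|\,\nu_L^-(g).
\end{equation}
Let $Q$ be any square of side $R$. We will take $L$ large, then $\epsilon$ small, then $R\to\infty$. Constants $C$ are independent of $L,\epsilon,I$ and $Q$. We write $o_R(1)$ for terms which tend to zero as $R\to\infty$, uniformly in the position of $Q$.

\subsection{Reduction to a gapped cylinder}

{\bf Periodisation.} Choose a real function $\zeta(x,y)$ which differs from $1_Q$ only within distance $\sqrt R$ of $\partial Q$, has Lipschitz constant $O(R^{-1/2})$, and whose $R\ZZ^2$-translates have squares summing to $1$. For an operator $A$, let $A_R$ be the sum of the $R\ZZ^2$-translates of $\zeta A\zeta$. The map $A\mapsto A_R$ is a contraction, commutes with $[\,\cdot\,,x]$, and preserves Eq.\ \eqref{eq:class}. It changes the entries of $\wt H$ by $O(1/R)$. Hence $\|[\wt H+V_R,x]\|\leq v+o_R(1)$.

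We regard $\wt H+V_R$ as an operator on the cylinder $y\in\ZZ/R\ZZ$. It is periodic and of finite range in $x$. The trace per unit area is $\tau(A)=R^{-2}\Tr(1_{0\leq x<R}\,A)$. Approximating $g$ by polynomials, and using the off-diagonal decay in Eq.\ \eqref{eq:class}, we get
\begin{equation}\label{eq:periodic}
\tau(\chi_L\,g(\wt H+V_R))=\nu_{L,Q}(g)+o_R(1).
\end{equation}

{\bf Opening a gap at great depth.} By Eq.\ \eqref{eq:elliptic}, each $k_y$ can be moved by at most $C\epsilon$, to some $k_y'$, so that $H^\flat(k)=H(k_x,k_y',k_z)$ has no spectrum in $(-2\epsilon,2\epsilon)$. Put
\[
M=\epsilon^{-7/5},\qquad G=1_{z\geq M}(H^\flat-H)1_{z\geq M},\qquad H'=\wt H+V_R+G .
\]
The operator $G$ has finite range in $x$ and $z$, and $\|G\|\leq C\epsilon$. It is not local in $y$, but all the cutoffs used below depend on $x$ and $z$ only. We have
\[
v':=\|[H',x]\|\leq v+C\epsilon+o_R(1).
\]

The iterated commutators of $\wt H+V_R$ with $z$ are bounded uniformly in $R$. So $\|\chi_Le^{it(\wt H+V_R)}1_{z\geq M}\|\leq C_j(L+|t|)^jM^{-j}$ for every $j$. Duhamel's formula and Fourier inversion then give
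\begin{equation}\label{eq:deep}
\|\chi_L(g(H')-g(\wt H+V_R))\|\leq C_{j,L}\,\eta^{-2}(\eta M)^{-j}\leq C_L\,\epsilon .
\end{equation}
In the last step, we used $\eta M\geq\epsilon^{-1/15}$ and took $j$ large.

\subsection{Spectral flow and open channels}

Bloch-decompose $H'$ in $x$, with quasi-momentum $\kappa\in\RR/\frac{2\pi}R\ZZ$. The fibres $H'(\kappa)$ are compact perturbations of those of the half-space compression of $H^\flat$. So their essential spectrum avoids $(-2\epsilon,2\epsilon)$. As in \S4 of \cite{Thiang}, the perturbation does not change the spectral flow $n_R$ of the loop, across any level in this gap. Thus $n_R$ is the sum, over $k_y\in\frac{2\pi}R\ZZ/2\pi\ZZ$, of the flows of $k_x\mapsto\wt H(k_x,k_y')$. These flows form a step function of $k_y'$, so
\begin{equation}\label{eq:nR}
n_R/R\geq s-C\epsilon-o_R(1).
\end{equation}

By a \emph{solution} at energy $E$, we will mean a solution of $H'\psi=E\psi$ whose $\ell^2$-norms on the slices $x={\rm const}$ are bounded. Let $\Theta(x)$ equal $0$ far to the left and $1$ far to the right. The \emph{flux form} on solutions is
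\[
\cJ(\psi,\psi')=\langle\psi,i[H',\Theta]\psi'\rangle .
\]
It does not depend on $\Theta$, because $\langle\psi,[H',\phi]\psi'\rangle=0$ for finitely supported $\phi(x)$.

\begin{lemma}\label{lem:channels}
For all but finitely many $E\in[-\epsilon,\epsilon]$, there is a finite $\cJ$-orthonormal family of at least $n_R$ solutions $\psi_{E,i}$. These families satisfy
\[
\int g(E)\sum_i\langle\psi_{E,i},F\psi_{E,i}\rangle\,dE\leq2\pi\Tr(F\,g(H'))
\]
for every function $F(x,z)\geq0$.
\end{lemma}

\begin{proof}
The family $H'(\kappa)$ is analytic. So its eigenvalues in $[-\epsilon,\epsilon]$ lie on finitely many analytic branches $\lambda(\kappa)$, with analytic orthonormal eigenvectors \cite{Kato}. Discard the finitely many critical values. Any other level $E$ is crossed upwards at least $n_R$ times, and each crossing gives a Bloch solution, normalised on one period.

Translating $\Theta$ by $R$ shows that solutions with different $\kappa$ are $\cJ$-orthogonal. For equal $\kappa$, the form $\cJ$ is $R^{-1}$ times the matrix element of $\partial_\kappa H'(\kappa)$. By first-order perturbation theory it is diagonal, with entries $\lambda'(\kappa)/R$. Multiplying each solution by $(R/\lambda')^{1/2}$ gives the orthonormal family.

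The diagonal of $g(H')$ is $\frac R{2\pi}\int d\kappa\sum_\lambda g(\lambda)|\psi_{\lambda,\kappa}|^2$, in terms of the Bloch solutions normalised on one period. Keep only the increasing parts of the branches, and substitute $E=\lambda(\kappa)$.
\end{proof}

\subsection{Few channels pass far below the surface}

Take $\beta$ from Lemma \ref{lem:Carleman}. Put $\varrho=(1+|x|+z)^{-\beta-1}$, and let $\mathcal C=\{z\geq L,\ |x|\leq z\}$.

\begin{lemma}\label{lem:conditions}
For $|E|\leq\epsilon$, the space of solutions has a subspace of codimension at most $CL^{-1/10}R$ on which $\|1_{\mathcal C}\psi\|\leq CL^{-1}\|\varrho\psi\|$.
\end{lemma}

\begin{proof}
Fix an integer $m\geq70(\beta+2)$. For each $Z\in\{L,2L,4L,\dots\}$, choose cutoffs $\varphi_0,\dots,\varphi_m$ in $(x,z)$, supported in $\{|x|\leq3Z,\ Z/2\leq z\leq3Z\}$ and with Lipschitz constant $C/Z$. We require that $\varphi_0=1$ on $\mathcal C\cap\{Z\leq z\leq2Z\}$, and that $\varphi_{i+1}=1$ within distance $Z/C$ of the support of $\varphi_i$. By Eq.\ \eqref{eq:class},
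\[
\|\varphi_iV_R\psi\|\leq CZ^{-1}\|\varphi_{i+1}\psi\|+CZ^{-2}\|\varrho\psi\| .
\]

Suppose first that $Z\leq4M$, and put $r=Z^{-7/10}$. Regard each $\varphi_i\psi$ as a function on the discrete torus of size $8Z\times R\times8Z$. Impose the condition that its Fourier coefficients vanish within distance $r$ of $W$. For large $R$, this amounts to at most $Cr^3Z^2R=CZ^{-1/10}R$ linear conditions on $\psi$. Since
\[
H\varphi_i\psi=[H,\varphi_i]\psi+\varphi_i(E-G-V_R)\psi,
\]
Eq.\ \eqref{eq:elliptic} now gives $\|\varphi_i\psi\|\leq Cr^{-1}(Z^{-1}+\epsilon)\|\varphi_{i+1}\psi\|+CZ^{-1}\|\varrho\psi\|$. As $\epsilon\leq CZ^{-5/7}$, we obtain
\begin{equation}\label{eq:step}
\|\varphi_i\psi\|\leq CZ^{-1/70}\|\varphi_{i+1}\psi\|+CZ^{-1}\|\varrho\psi\| .
\end{equation}

If $Z>4M$, then $H'=H^\flat+V_R$ near the supports of the cutoffs, and $\|(H^\flat-E)^{-1}\|\leq\epsilon^{-1}\leq Z^{5/7}$. So Eq.\ \eqref{eq:step} holds with no conditions on $\psi$.

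Iterate Eq.\ \eqref{eq:step} $m$ times, and use $\|\varphi_m\psi\|\leq CZ^{\beta+1}\|\varrho\psi\|$. The result is $\|\varphi_0\psi\|\leq CZ^{-1}\|\varrho\psi\|$. It remains to sum this bound, and the number of conditions, over $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Choose a real $\vartheta\in C_c^\infty(-\frac12,\frac12)$ with $\int\vartheta^2=1$. Put $\theta(x)=L^{-1/2}\vartheta(x/L)$ and $\Theta(x)=\int_{-\infty}^x\theta^2$. Then
\[
\Theta(x')-\Theta(x)=\theta(x)\theta(x')(x'-x)+O(|x-x'|^2/L^2),
\]
so $i[H',\Theta]=\theta\,i[H',x]\,\theta+J'$ with $\|J'\|\leq CL^{-2}$.

Let $S=\{|x|\leq L,\ z<L\}$. Outside $S\cup\mathcal C$ we have $|x|>\max(L,z)$. An entry of $J'$ vanishes unless the interval between $x$ and $x'$ meets $[-L/2,L/2]$. So a non-zero entry with one index $n$ outside $S\cup\mathcal C$ has $|x-x'|\geq|x|/2$. By Eq.\ \eqref{eq:class}, all such entries together contribute at most $CL^{-1}\|\varrho\psi\|^2$ to the flux. On the subspace of Lemma \ref{lem:conditions}, we conclude that
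\[
\cJ(\psi,\psi)\leq\langle\psi,F\psi\rangle,\qquad F=v'\theta^2\chi_L+CL^{-2}1_S+CL^{-1}\varrho^2 .
\]

Now regard the span of the $\psi_{E,i}$ as a Hilbert space with inner product $\cJ$. The form $\langle\psi,F\psi\rangle$ is non-negative, and it dominates the inner product on a subspace of dimension at least $n_R-CL^{-1/10}R$. Its trace is therefore at least this number. By Lemma \ref{lem:channels},
\[
n_R-CL^{-1/10}R\leq2\pi\Tr(F\,g(H')).
\]
The same holds for every translate of $F$ in $x$. Average over the $R$ translates in a period, and use $\sum_x\varrho^2\leq C\jz^{-2\beta}$, to get
\begin{equation}\label{eq:count}
n_R/R-CL^{-1/10}\leq2\pi(v'+C/L)\,\tau(\chi_Lg(H'))+CL^{-1}\tau(\jz^{-2\beta}g(H')).
\end{equation}

For $L\geq L_0$, Lemma \ref{lem:Carleman} gives the operator inequality
\[
\jz^{-2\beta}\leq C\chi_L+C(H'-G)\jz^{2-2\beta}(H'-G).
\]
Here $\jz^{2-2\beta}$ is summable over $z$, and $\|(H'-G)g(H')(H'-G)\|\leq C\epsilon^2/\eta\leq C\epsilon^{2/3}$. So the last trace in Eq.\ \eqref{eq:count} is at most $C\tau(\chi_Lg(H'))+C\epsilon^{2/3}$. Inserting Eqs.\ \eqref{eq:periodic}--\eqref{eq:nR} and letting $R\to\infty$, we arrive at
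\[
s-CL^{-1/10}-C_L\epsilon^{2/3}\leq2\pi(v+C\epsilon+C/L)\,\nu_L^-(g).
\]
Take $L$ large and then $\epsilon_0$ small. Since $\delta$ was arbitrary, Eq.\ \eqref{eq:gI} completes the proof. \qed

\section{Removing Fermi arcs of zero total displacement}\label{sec:K0}

This section proves Theorem \ref{thm:main}(b). When $K=0$, the arcs can be translated in momentum space so that they join head to tail into a closed, null-homologous curve. Quasi-periodic operators implement such translations. We carry this out on reflection matrices, whose relation to edge spectral flow is familiar from \cite{ASV}.

\subsection{Reflection matrices near Weyl points}

Group the layers into blocks of $D$ layers, where $D$ is a large prime, and put $d=ND$. We may assume that $d\geq|W|$, that the Weyl points stay distinct after folding $k_z$, and that $D$ exceeds both the range of $H$ and the constant $L_0$ of Lemma \ref{lem:Carleman} for $V=0$. With $z$ now numbering the blocks,
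\[
(H(p)\psi)_z=A^*\psi_{z-1}+B\psi_z+A\psi_{z+1}
\]
for some $d\times d$ matrices $A(p)$ and $B(p)$.

A sequence $(\psi_z)_{z\geq0}$ has boundary data $b(\psi)=(u,f)=(\psi_0,(\wt H(p)\psi)_0)$. We give $\CC^{2d}$ the Hermitian form
\[
\omega((u,f),(u',f'))=i\langle u,f'\rangle-i\langle f,u'\rangle .
\]
Its Lagrangian subspaces are the sets $\{f-iu=r(f+iu)\}$ with $r\in{\rm U}(d)$. Call $\psi$ a \emph{half-line solution} if $(\wt H(p)\psi)_z=0$ for $z\geq1$. Let $\cL(p)$ be the space of boundary data of square-summable half-line solutions. Such a solution is determined by its data: if $b(\psi)=0$, its extension by zero lies in the kernel of $H(p)$ on $\ell^2(\ZZ)$, which is trivial.

For $p\notin\wt W$, it follows that $\wt H(p)+i1_{z=0}$ is injective, hence invertible, being Fredholm of index zero. So $f+iu$ can be prescribed freely, and $\cL(p)$ is Lagrangian, with a continuous \emph{reflection matrix} $r(p)$.

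The same construction for $\wt H(p)-E$, with $E$ small, gives $r(p,E)$, and $\ker(r(p,E)+1)\cong\ker(\wt H(p)-E)$. Green's identity $\langle u,\partial_Ef\rangle-\langle f,\partial_Eu\rangle=-\|\psi\|^2$ shows that the eigenvalues of $r(p,E)$ rotate strictly monotonically with $E$. Thus, up to a fixed sign, the spectral flow along a loop is the winding number of $\det r$. In particular, $K=0$ means that the \emph{mean windings} of $\det r$, over horizontal circles and over vertical circles, both vanish.

\begin{lemma}\label{lem:vortex}
Let $w\in\wt W$. There is an isometry $T_w$ of $\omega$ such that the unitary matrix of $T_w\cL(w+q)$ equals $\Delta_w(q/|q|)+o(1)$ as $q\to0$, where $\Delta_w$ is diagonal. If the Weyl point $k_j$ lies above $w$, the $j$-th entry of $\Delta_w$ is a homeomorphism $\rho_j:S^1\to{\rm U}(1)$. All other diagonal entries equal $1$.
\end{lemma}

\begin{proof}
Half-line solutions are given by the spectral subspaces of the regular matrix polynomial $A\lambda^2+B\lambda+A^*$ \cite{GLR}. The square-summable ones correspond to $|\lambda|<1$. At $p=w$, the eigenvalues on the unit circle are the double eigenvalues $e^{i\kappa_j}$, where $k_j=(w,\kappa_j)$. The spectral subspace of the eigenvalues strictly inside the circle extends continuously to nearby $p$.

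For $p=w+q$ and $\hat q=q/|q|$, each double eigenvalue splits into a pair $e^{i(\kappa_j+|q|t+o(|q|))}$, where $t$ runs over the two conjugate non-real roots of $\det h_j(\hat q,t)=0$. The root with ${\rm Im}\,t>0$ gives one further square-summable solution. Its boundary data approach, uniformly in $\hat q$, those of the plane wave $e^{i\kappa_jz}a_j(\hat q)$ with $h_j(\hat q,t)a_j(\hat q)=0$. In the basis of Eq.\ \eqref{eq:normal}, the spinor $a_j(\hat q)$ is polarised along $M_j(\hat q,0)\times M_je_z$. So $\hat q\mapsto\CC a_j(\hat q)$ is a homeomorphism onto the circle of null lines of the form $h_j(e_z)$.

On half-line solutions, $\omega$ equals the Wronskian $i\langle\psi_z,A\psi'_{z+1}\rangle-i\langle A\psi_{z+1},\psi_z'\rangle$, which is independent of $z$. On the plane waves at $\kappa_j$, this is the form $h_j(e_z)$, of signature $(1,1)$. These hyperbolic planes are orthogonal to each other and to the isotropic space $\cL(w)$. By counting dimensions, $\cL(w)$ is Lagrangian in their orthogonal complement. Choose $T_w$ to map the $j$-th plane onto the $j$-th coordinate plane, and $\cL(w)$ onto $\{u=0\}$ in the remaining coordinates.
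\end{proof}

\subsection{Joining the arcs head to tail}

Let $\cA$ be the $C^*$-algebra on $\ell^2(\ZZ^2)$ generated by the translations and the plane waves $e^{iq\cdot(x,y)}$. Let $\mathcal G$ be the identity component of the group of invertible $\omega$-isometries in $M_{2d}(\cA)$. Put $\cL=\int^\oplus\cL(p)\,dp$ and $\Lambda_0=\{u=0\}$. Both are subspaces of $\ell^2(\ZZ^2;\CC^{2d})$.

\begin{proposition}\label{prop:transverse}
If $K=0$, then $\Gamma\Lambda_0$ is complementary to $\cL$ for some $\Gamma\in\mathcal G$.
\end{proposition}

\begin{proof}
Since ${\rm U}(d,d)$ is connected, there is a null-homotopic family $T(p)$ of isometries, equal to $T_w$ near each $w$. The unitary $r'(p)$ of $T(p)\cL(p)$ has the same determinant windings as $r$. The degrees of the $\rho_j$ sum to zero, so we can arrange the Weyl points in pairs of degrees $+1$ and $-1$, with projections $w_i^+$ and $w_i^-$.

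For each pair, choose a continuous map $U_i:\TT^2\setminus\{w_i^+,w_i^-\}\to{\rm U}(2)$ which agrees near every $w\in\wt W$ with the corresponding $2\times2$ block of $\Delta_w$. Let $U=\bigoplus_iU_i\oplus1$. Then $c=r'U^{-1}$ extends continuously to $\TT^2$. Maps $\TT^2\to{\rm U}(d)$ are classified by their determinant windings. After multiplying one row of $U_1$ by a phase which equals $1$ near $\wt W$, we may therefore assume that $c$ is null-homotopic.

The mean windings of $\det U$ now vanish. The winding of $\det U_i$ along a horizontal circle jumps by opposite units at the heights of $w_i^\pm$. So, modulo $\ZZ$ and up to a fixed sign, its mean is $(w_i^+-w_i^-)_y/2\pi$. The same applies to vertical circles, whence $\sum_i(w_i^+-w_i^-)=0$ in $\TT^2$. We can thus choose $q_i\in\TT^2$ with
\[
w_i^-+q_i=w_{i+1}^++q_{i+1}\qquad\text{cyclically in }i .
\]
Let $U'(p)=\bigoplus_iU_i(p-q_i)\oplus1$. Its determinant also has zero mean windings, and $U'=\Phi U\Phi^*$ for a diagonal matrix $\Phi\in M_d(\cA)$ of plane waves.

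Near each singular point, $U'$ is a continuous unitary times a diagonal matrix $\Delta$. The non-constant entries of $\Delta$ come in pairs $\rho^+,\rho^-$ of homeomorphisms of opposite degrees. Along any proper arc of $S^1$, the change in $\arg(\rho^+\rho^-)$ is a difference of two numbers in $(0,2\pi)$. So $\rho^+\rho^-$ omits some value $a^{-1}\in{\rm U}(1)$. The matrix
\[
\begin{pmatrix}0&a\\1&0\end{pmatrix}\begin{pmatrix}\rho^+&0\\0&\rho^-\end{pmatrix}
\]
has square $a\rho^+\rho^-$, so it never has the eigenvalue $1$. Using $-1$ in the other coordinates, we find a constant unitary $s_0$ such that the spectrum of $s_0\Delta$ stays away from $1$.

By cutting off the logarithm of $-s_0\Delta$, extend these germs to a unitary function $Y(p)$, equal to $-1$ outside small discs, with $(1-Y)^{-1}$ uniformly bounded. Then $s_1=YU'^{-1}$ is continuous on all of $\TT^2$. It is null-homotopic, because $Y$ has a continuous logarithm and $\det U'$ has zero mean windings. Consequently $s_2=\Phi^*s_1\Phi\,c^{-1}$ lies in the identity component of the unitary group of $M_d(\cA)$, and
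\[
1-s_2r'=\Phi^*(1-Y)\Phi
\]
is invertible. This says that $\{f+iu=s_2(f-iu)\}$ is complementary to $T\cL$. That subspace is the image of $\Lambda_0$ under the element of $\mathcal G$ which multiplies $f+iu$ by $s_2$ and fixes $f-iu$. Composing with $T^{-1}\in\mathcal G$ gives $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

{\bf Realising the boundary condition.} For self-adjoint $h\in M_d(\cA)$, consider the transfer matrix $\mathsf M(h):(u,f)\mapsto(f,-u-hf)$. We have $\mathsf M(0)^4=1$, and
\[
\mathsf M(0)^{-1}\mathsf M(h)=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad \mathsf M(h)\mathsf M(0)^{-1}=\begin{pmatrix}1&0\\-h&1\end{pmatrix}.
\]
By Gaussian elimination, an element of $\mathcal G$ near $1$ is a product of two such shears and a block-diagonal isometry. Block-diagonal isometries normalise the shears and fix $\Lambda_0$. As $\mathcal G$ is connected, it follows that
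\[
\Lambda:=\Gamma\Lambda_0=\mathsf M(h_0)\cdots\mathsf M(h_J)\Lambda_0
\]
for some $h_0,\dots,h_J$. Being complementary to $\cL$ is an open condition. So, changing $\Lambda$ slightly, we may assume that the $h_j$ are quasi-periodic and of finite range.

Attach new blocks $z=-1,\dots,-J$ to the half-space. Join consecutive blocks in $[-J,0]$ by identity hopping, and add $h_j$ on the block $-j$, for $0\leq j\leq J$. After a translation in $z$, the resulting operator $H_1$ is $\wt H+V$ with $V$ of the required form. The equations $H_1\psi=0$ on the blocks $-J,\dots,0$ give
\[
b(\psi)=\mathsf M(h_0)\cdots\mathsf M(h_J)(0,\psi_{-J})\in\Lambda .
\]

{\bf Counting states.} Let $P=1_{[-\epsilon,\epsilon]}(H_1)$, and let $O(\epsilon)$ denote operators of norm at most $C\epsilon$. Write $\Pi_\Lambda$ and $\Pi_\cL$ for the orthogonal projections onto $\Lambda$ and $\cL$. The recursion above gives $(1-\Pi_\Lambda)bP=O(\epsilon)$.

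Let $\phi$ be a square-summable half-line solution at $p$, extended by zero. Then $H(p)\phi$ is supported on two blocks, and has norm at most $C|b(\phi)|$. By Eq.\ \eqref{eq:elliptic},
\[
\|\phi\|\leq m(p)|b(\phi)|,\qquad m(p)^2=C\int\dist((p,k_z),W)^{-2}\,dk_z,
\]
and $m\in L^2(\TT^2)$. By Green's identity, $|\omega(b(\phi),b(\psi(p)))|\leq\|\phi\|\,\|(H_1\psi)(p)\|$. Since $\cL(p)$ is Lagrangian, $b(\psi(p))$ is within distance $m(p)\|(H_1\psi)(p)\|$ of it. This distance is also at most $C\|\psi(p)\|$. Hence
\[
(1-\Pi_\cL)bP=\mu X,\qquad\mu(p)=\min(\epsilon\, m(p),1),\qquad\|X\|\leq C .
\]

Let $\cB$ be the $C^*$-algebra generated by $\cA$ and all bounded Fourier multipliers. By complementarity, $2-\Pi_\Lambda-\Pi_\cL$ is invertible in $M_{2d}(\cB)$. So $bP=(2-\Pi_\Lambda-\Pi_\cL)^{-1}\mu X+O(\epsilon)$.

The value of $\psi$ on any given block is obtained by applying a matrix over $\cB$ to $b(\psi)$, up to an error of norm $C\|H_1\psi\|$. For $z<0$ this follows from the recursion. For $z\geq0$ it follows from Lemma \ref{lem:Carleman} with $V=0$, applied at each $p$. Thus, for every $L$,
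\[
\chi_LP=Y_L\,\mu X+O(\epsilon),
\]
where $Y_L$ is a matrix over $\cB$ which does not depend on $\epsilon$.

On $\cB$, the average of the diagonal over large squares converges, uniformly in their position, to a trace. Indeed, this is immediate for finite sums of Fourier multipliers times plane waves, and these are dense. Therefore
\[
\nu_L^+([-\epsilon,\epsilon])\leq C_L\Big(\epsilon^2+\int_{\TT^2}\mu^2\,dp\Big)=O(\epsilon^2),
\]
as claimed. \qed

\section{Removing Fermi arcs by slowly decaying perturbations}\label{sec:slow}

This section proves Theorem \ref{thm:main}(c). A perturbation which decays more slowly than $1/z$ can create a flat band far below the surface. A weak coupling to this band then moves the low-energy states down to it.

\subsection{Zero modes created by weak perturbations}

We will use an elementary fact. If $\phi\neq0$ and $\langle\phi,\phi'\rangle$ is real, some self-adjoint operator on ${\rm span}(\phi,\phi')$, of norm at most $3\|\phi'\|/\|\phi\|$, maps $\phi$ to $\phi'$.

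\begin{lemma}\label{lem:zeromode}
Let $0<\alpha'<1$. For all large $Z$ there are a non-zero vector $e$ and a self-adjoint operator $U$, both supported in the ball $|n|\leq2Z$, such that
\[
(H+U)e=0,\qquad\|U(n,n')\|\leq C_jZ^{-\alpha'}(1+|n-n'|)^{-j}\quad\text{for every }j,
\]
with $C_j$ independent of $Z$.
\end{lemma}

\begin{proof}
Take two Weyl points $k_1\neq k_2$. By Eq.\ \eqref{eq:normal}, the velocity $\langle a,\nabla H(k_j)a\rangle$ takes every value in $\RR^3$ as $a$ ranges over $\ker H(k_j)$. Choose non-zero $a_1,a_2$ with opposite velocities, and put
\[
\Psi(n)=e^{ik_1\cdot n}a_1+e^{ik_2\cdot n}a_2,\qquad\varphi(n)=e^{-\delta|n|},\qquad\psi=\varphi\Psi,
\]
where $\delta=Z^{-\alpha'}$. Then $H\Psi=0$, so $H\psi=O(\delta\varphi)$. The norm of $\Psi$ on the unit ball $B_n$ about $n$ is bounded below, uniformly in $n$.

We claim that $D(n)={\rm Im}\langle\psi(n),(H\psi)(n)\rangle$ can be written as $\sum_{n'}F(n,n')$, where $F$ is real, antisymmetric, of bounded range, and $O(\delta\varphi^2)$. The current $J(n,n')={\rm Im}\langle\Psi(n),H_{n'-n}\Psi(n')\rangle$ is antisymmetric with zero row sums, so
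\[
D(n)=\tfrac12\sum_{n'}J(n,n')\varphi(n')^2-\tfrac12\sum_{n'}J(n,n')(\varphi(n)-\varphi(n'))^2 .
\]
The second sum already has the required form. For the first, write $J(n,n+m)=\sum_qe^{iq\cdot n}c_q(m)$ with $q\in\{0,\pm(k_1-k_2)\}$, and let $\hat c_q(k)=\sum_mc_q(m)e^{ik\cdot m}$. The row and column sums of $J$ vanish, so $\hat c_q(0)=\hat c_q(-q)=0$. The velocities cancel, so $\nabla\hat c_0(0)=0$. In every case, the trigonometric polynomial $\hat c_q$ lies in the \emph{product} of the maximal ideals at $-q$ and $0$:
\[
\hat c_q(k)=\sum_{a,b=1}^3(e^{i(k+q)_a}-1)\,\hat c_{qab}(k)\,(e^{ik_b}-1).
\]
With $\nabla_a$ the forward differences, the first sum is therefore the real part of $\sum_{q,a,b}\nabla_a\big(e^{iq\cdot n}c_{qab}\nabla_b\varphi^2\big)$, where the $c_{qab}$ are fixed finite-range convolutions. Since $\nabla_b\varphi^2=O(\delta\varphi^2)$, the claim follows.

Put $\xi_n=i1_{B_n}\psi/\|1_{B_n}\psi\|^2$, so that $\langle\psi,\xi_n\rangle=i$, and let
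\[
f_n=1_{\{n\}}H\psi-D(n)\xi_n+\tfrac12\sum_{n'}F(n,n')(\xi_n-\xi_{n'}).
\]
Then $\sum_nf_n=H\psi$, and each $\langle\psi,f_n\rangle$ is real. Also, $f_n$ has norm $O(\delta\varphi(n))$ and is supported in a ball of fixed radius about $n$. So there is a self-adjoint $U_n$ on that ball, of norm $O(\delta)$, with $U_n\psi=-f_n$. The sum $U'=\sum_nU_n$ has bounded range and norm $O(\delta)$, and $(H+U')\psi=0$.

Finally, let $e=1_{|n|\leq Z}\psi$, and compress $U'$ to $|n|\leq2Z$. The error $(H+U')e$ is smaller than any power of $1/Z$, because $\delta Z=Z^{1-\alpha'}$. Its inner product with $e$ is real, so one more application of the elementary fact removes it.
\end{proof}

\subsection{Absorbing the arcs into a flat band}

Call $V\in\cV_\alpha$ \emph{simple} if it is supported in finitely many layers, and is periodic under $R\ZZ^2$ for some $R$.

\begin{proposition}\label{prop:absorb}
Let $\alpha<1$, let $V$ be simple, and fix $L$. Every neighbourhood of $V$ in $\cV_\alpha$ contains a simple $V'$ such that
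\[
\sup_{n:\,z<L}\|1_{[-\epsilon,\epsilon]}(\wt H+V')\,1_{\{n\}}\|^2=o(\epsilon)\qquad\text{as }\epsilon\to0 .
\]
\end{proposition}

\begin{proof}
{\bf The flat band.} Fix $\alpha'\in(\alpha,1)$, and take $Z$ so large that $V$ and $\chi_L$ are supported in $z<Z$. Place disjoint copies of the pair $(e,U)$ of Lemma \ref{lem:zeromode} at depth $4Z$, centred on a square sublattice of the periods of $V$. Their sum $\mathbf U$ tends to $0$ in $\cV_\alpha$ as $Z\to\infty$. Let $\Pi$ project onto the span of the copies of $e$, and put
\[
H_1=\wt H+V+\mathbf U+\lambda(\chi_{7Z}-\Pi),\qquad\text{so that }H_1\Pi=0 .
\]
After Bloch decomposition for the sublattice, the ranges of $\Pi$ and $\chi_L$ become $L^2(\TT^2)$ and $L^2(\TT^2;\CC^d)$, for some $d$.

Let $H_1^\perp(p)$ be the fibres of $H_1$ on $\ker\Pi$. For all but finitely many $p$, they are Fredholm of index zero. They are then invertible at $\lambda=i$, because a kernel vector would vanish for $z<7Z$, and so would lie in the kernel of the bulk fibre. By the analytic Fredholm theorem and Fubini's theorem, we can choose an arbitrarily small real $\lambda$ for which the compact set
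\[
\Sigma=\{p:H_1^\perp(p)\text{ is not invertible}\}
\]
has measure zero.

{\bf The coupling.} Consider the open squares of side $4\pi/R'$ centred on the grid $\frac{2\pi}{R'}\ZZ^2$. Only $o(R'^2)$ of them meet $\Sigma$; enumerate these by $i$. For large $R'$, there are therefore grid vectors $q_{ia}$, with $1\leq a\leq d$, such that the translates of the $i$-th square by $q_{ia}$ are disjoint for all distinct pairs $(i,a)$. Let $\theta_i$ be smooth, positive on the $i$-th square and zero elsewhere. Put $\theta=(\sum_i\theta_i^2)^{1/2}$, which is positive on $\Sigma$. Define an operator $T=\Pi T\chi_L$ by
\[
(T\psi)(p)=\sum_{i,a}\big(\theta_i\,(\chi_L\psi)_a\big)(p-q_{ia}).
\]
Then $T^*T=\theta^2\chi_L$, and $T+T^*$ is simple. We take $\wt H+V'=H_1+t(T+T^*)$ with $t>0$ small.

{\bf The estimate.} Let $P=1_{[-\epsilon,\epsilon]}(\wt H+V')$. Since $\Pi(\wt H+V')=tT$, we have
\begin{equation}\label{eq:constraint}
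\|\theta\chi_LP\|\leq\epsilon/t .
\end{equation}
For $0<c<1$, split the momentum torus into the sets
\[
A_1=\{\theta\leq c\sqrt\epsilon\},\qquad A_2=\{c\sqrt\epsilon<\theta<\sqrt\epsilon/c\},\qquad A_3=\{\theta\geq\sqrt\epsilon/c\}.
\]
For small $\epsilon$, the set $A_1$ lies in a fixed compact set on which $H_1^\perp$ is invertible. As $\|1_{A_1}T^*\|\leq c\sqrt\epsilon$, we get $\|1_{A_1}\chi_LP\|\leq C(\epsilon+c\sqrt\epsilon)$. On $A_2$ and $A_3$, Eq.\ \eqref{eq:constraint} gives the bounds $C\sqrt\epsilon/c$ and $Cc\sqrt\epsilon$. A vector supported at one site is uniformly distributed in momentum. So, for $z<L$,
\[
\epsilon^{-1/2}\|P1_{\{n\}}\|\leq C\big(\sqrt\epsilon+c+c^{-1}|A_2|^{1/2}\big).
\]
The measure $|A_2|$ tends to $0$ with $\epsilon$. Let $\epsilon\to0$, and then $c\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c)}

Starting from $V_0=0$, use Prop.\ \ref{prop:absorb} to choose simple $V_j$ and numbers $\epsilon_j<1/j$ such that
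\[
\|1_{[-2\epsilon_j,2\epsilon_j]}(\wt H+V_j)1_{\{n\}}\|^2\leq\epsilon_j/j\qquad\text{whenever }z<j .
\]
Let $g_j$ be a continuous function lying between the indicators of $[-\epsilon_j,\epsilon_j]$ and $[-2\epsilon_j,2\epsilon_j]$. Take the successive changes so small that $V_j\to V$ in $\cV_\alpha$, and that $\|g_j(\wt H+V)-g_j(\wt H+V_j)\|\leq\epsilon_j/j$ for every $j$. For this $V$ and all $j\geq L$, we have $\nu_L^+([-\epsilon_j,\epsilon_j])\leq2NL\epsilon_j/j$. \qed

\appendix
\section{A Carleman estimate for Weyl semimetals}\label{sec:Carleman}

We prove Lemma \ref{lem:Carleman}. The convex weight argument is classical for differential equations \cite{AN}, and we transfer it to the lattice by rescaling. The gain of a factor $\sqrt b$ below is what allows a perturbation of size $C/z$ with an arbitrary constant $C$.

{\bf One scale.} We claim that there is $c>0$, depending only on $H$, with the following property. For each $b\geq1$, all sufficiently large $Z$, all $p$, and all $\phi$ supported in $[Z,4Z]$,
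\begin{equation}\label{eq:onescale}
Z\|z^{-b}H(p)z^b\phi\|\geq c\sqrt b\,\|\phi\| .
\end{equation}
Consider sequences $Z_i\to\infty$, $p_i$ and unit vectors $\phi_i$, along which the left side has a finite limit $A$. It suffices to bound $A$ from below. On such vectors,
\[
z^{-b}H(p)z^b=H(p)-\frac{ib}z(\partial_{k_z}H)(p)+O_b(Z^{-2}),
\]
so $\|H(p_i)\phi_i\|=O(1/Z_i)$. By Eq.\ \eqref{eq:elliptic},
\[
\int\dist((p_i,k_z),W)^2\,|\hat\phi_i(k_z)|^2\,dk_z=O(Z_i^{-2}).
\]
Along a subsequence, $Z_i(p_i-w)\to q$ for some $w\in\wt W$ and $q\in\RR^2$.

For each Weyl point $k_j=(w,\kappa_j)$, consider the functions $t\mapsto Z_i^{-1/2}\hat\phi_i(\kappa_j+t/Z_i)$, for $t/Z_i$ in a small fixed interval. They are bounded and equicontinuous by the support condition, and have bounded second moments by the last display. Along a further subsequence, they converge in $L^2$ to the Fourier transforms of functions $U_j\in H^1(\RR;\ker H(k_j))$. These are supported in $[1,4]$, and $\sum_j\|U_j\|^2=1$. Testing against rescaled smooth functions with values in the kernels gives
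\[
A^2\geq\sum_j\|h_j(q,-i\partial_z-ib/z)U_j\|^2 .
\]

Use the basis of Eq.\ \eqref{eq:normal}, and let $a=M_je_z$. Then $|a|^{-2}(a\cdot\boldsymbol\sigma)h_j(q,t)$ equals $t$ plus a normal matrix independent of $t$. Diagonalising this matrix unitarily reduces us, at a cost depending only on $H$, to scalar functions $U$ and constants $\mu\in\CC$. For these,
\[
\|U'+(b/z-\mu)U\|^2\geq2\,{\rm Re}\langle U',(b/z-{\rm Re}\,\mu)U\rangle=b\|U/z\|^2\geq\tfrac b{16}\|U\|^2 .
\]
This proves Eq.\ \eqref{eq:onescale}.

{\bf Summing the scales.} Use a dyadic partition of unity in $z$ whose squares sum to $1$. For $\phi$ supported at sufficiently large depth, the commutator errors are at most $C\|\phi/z\|$, with $C$ independent of $b$. Put $\beta=b+1$ and $\phi=z^{-b}\psi$, and integrate (or sum) over $p$. For $\psi$ supported in $z\geq L_1$, with $L_1$ large depending on $b$, we obtain
\[
\|\jz^{1-\beta}\wt H\psi\|\geq(c'\sqrt b-C)\|\jz^{-\beta}\psi\| .
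\]
By Eq.\ \eqref{eq:class} and the Schur test, $\|\jz^{1-\beta}V\jz^\beta1_{z\geq L_1}\|\leq C'+o(1)$ as $L_1\to\infty$, where $C'$ is also independent of $b$. Fix $b$ with $c'\sqrt b>C+C'+2$, and then fix $L_1$. For $\psi$ supported in $z\geq L_1$, we now have
\[
\|\jz^{-\beta}\psi\|\leq\|\jz^{1-\beta}(\wt H+V)\psi\| .
\]
Applying this to $(1-\chi_{L_1})\psi$ proves the lemma, with $L_0=L_1$. \qed

\end{document}
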